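\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\soc}{soc}
\newcommand{\Modl}{{\operatorname{\mathsf{--Mod}}}}
\newcommand{\Modr}{{\operatorname{\mathsf{Mod--}}}}
\newcommand{\Contra}{{\operatorname{\mathsf{--Contra}}}}
\newcommand{\Comodl}{{\operatorname{\mathsf{--Comod}}}}
\newcommand{\Comodr}{{\operatorname{\mathsf{Comod--}}}}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\bb}{\mathsf b}
\newcommand{\rop}{{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bu}{\bullet}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
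\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A short proof of homological full-and-faithfulness]
{A short proof of homological full-and-faithfulness \\
for comodules and contramodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a conilpotent coalgebra over a field~$k$. By a theorem of
Positselski, the Ext spaces of $C$-comodules, or of $C$-contramodules,
agree with those of the underlying $C^*$-modules exactly when all the
spaces $\Ext_C^i(k,k)$ are finite-dimensional. We give a short
self-contained proof of the theorem in its degree-by-degree form.
Sufficiency is checked on the single object~$k$, and necessity comes
down to an identity map having finite rank. The proof needs no
separatedness assumption on contramodules, and so it also answers a
question of Positselski.
\end{abstract}

\maketitle
\tableofcontents

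\section{Introduction}

A coalgebra $C$ over a field $k$ has two kinds of representations,
comodules and contramodules. The dual algebra $C^*$ acts on both, which
gives exact functors
$$
 \Upsilon\colon C\Comodl\rarrow C^*\Modl
 \qquad\text{and}\qquad
 \Theta\colon C\Contra\rarrow C^*\Modl.
$$
The first functor is always fully faithful~\cite[Section~2.1]{Swe}.
The second one is fully faithful if $C$ is conilpotent and
$\Ext^1_C(k,k)$ is finite-dimensional~\cite[Theorem~2.1]{Psm}.

Up to which degree do these functors preserve Ext? For conilpotent
coalgebras this was determined by Positselski~\cite{Pff}. The answer
for graded comodules is different; see the recent paper of
Salch~\cite{Sal}. Our purpose is to give a simpler proof of
Positselski's theorem, in the following strengthened form.

\begin{thm} \label{main-thm}
For a conilpotent coalgebra $C$ over $k$ and an integer $n\ge1$, the
conditions below are equivalent:
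\begin{enumerate}
\item the natural map $\Ext^i_C(L,M)\rarrow\Ext^i_{C^*}(L,M)$ is
bijective for $1\le i\le n$ and all left $C$-comodules $L$, $M$;
\item the natural map
$\Ext^i_{C^\rop}(L,M)\rarrow\Ext^i_{(C^*)^\rop}(L,M)$ is bijective for
$1\le i\le n$ and all right $C$-comodules $L$, $M$;
\item the natural map $\Ext^{C,i}(P,Q)\rarrow\Ext^i_{C^*}(P,Q)$ is
bijective for $0\le i\le n-1$ and all left $C$-contramodules $P$, $Q$
with $Q$ separated;
\item $\dim_k\Ext^i_C(k,k)<\infty$ for $1\le i\le n$;
\item $\dim_k\Ext^{C,i}(k,k)<\infty$ for $1\le i\le n$;
\item the map in~\textup{(iii)} is bijective for $0\le i\le n-1$ and
\emph{all} left $C$-contramodules $P$,~$Q$.
\end{enumerate}
\end{thm}

The equivalence of (i)--(v) is~\cite[Theorem~1.1]{Pff}. That theorem
also gives bijectivity for nonseparated $Q$ in the degrees $i\le n-2$.
The degree $i=n-1$ is posed there as an open question, which
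condition~(vi) settles.

Letting $n$ grow, we recover the derived version of the result,
\cite[Theorem~1.2]{Pff}. Coalgebras satisfying its conditions are called
\emph{weakly finitely Koszul}.

\begin{thm} \label{derived-thm}
Let $C$ be a conilpotent coalgebra over $k$. Each of the six natural
functors
\begin{align*}
 \sD^\star(C\Comodl)&\rarrow\sD^\star(C^*\Modl), &&\star\in\{\bb,+\},\\
 \sD^\star(\Comodr C)&\rarrow\sD^\star(\Modr C^*), &&\star\in\{\bb,+\},\\
 \sD^\star(C\Contra)&\rarrow\sD^\star(C^*\Modl), &&\star\in\{\bb,-\},
\end{align*}
is fully faithful if and only if\/ $\dim_k\Ext^i_C(k,k)<\infty$ for all
$i\ge0$, or equivalently, $\dim_k\Ext^{C,i}(k,k)<\infty$ for all $i\ge0$.
\end{thm}

The only earlier proof known to us is the one in~\cite{Pff}. Ours
differs from it in two main respects.

The first concerns the sufficiency of~(iv). In~\cite{Pff} the problem is
reduced to the trivial object $k$ along infinite filtrations. This
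requires the Eklof lemma and its dual, the completeness of
contramodules, a separatedness assumption, and~\cite[Theorem~2.1]{Psm}
for the degree zero. We apply the adjoint functor to a resolution in
$C^*\Modl$ and use the Nakayama lemma on the first nonzero homology
object (Proposition~\ref{test-prop}). This one argument covers comodules
and arbitrary contramodules in all degrees. In particular, the
full-and-faithfulness of $\Theta$ is obtained as the case $n=1$.

The second concerns the necessity of~(iv). In~\cite[Sections~6
and~8]{Pff} the Ext spaces over $C^*$ are computed in the first degree
where finiteness fails. Degree one is treated separately, and the
comodule case ends with a comparison of infinite cardinals. We use only
naturality with respect to a trivial object $V$, which forces an identity
map to have finite rank (Theorem~\ref{necessity-thm}). This takes a few
lines and applies to each degree by itself. The implications then form a
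cycle, so the left-right symmetry of~(iv) needs no proof of its own.

Several ingredients are borrowed, although we include their proofs. The
two calculations with the dual of a minimal coresolution in
Section~\ref{sufficiency-secn} come from~\cite[Sections~5 and~7]{Pff},
and Lemma~\ref{trivial-lem}(b) is contained in~\cite[Section~8]{Pff}.
The contramodule Nakayama lemma is~\cite[Lemma~A.2.1]{Psemi}. Its use for
proving fullness of forgetful functors is also due to Positselski; see
\cite[Theorem~2.1]{Psm} and~\cite[Theorem~3.1]{Pper}. Studying Ext
comparison through the derived adjoint functor is a known technique
\cite[Proposition~6.5]{Pper}, \cite{CX}. Finally, the idea of detecting
finiteness by the behavior of Ext and Tor on infinite sums and products
goes back to Bieri and Eckmann~\cite{BE} and Brown~\cite{Br}.

We do not reprove the supplementary results of~\cite{Pff}, such as the
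exact dimension of the first infinite-dimensional space
$\Ext^n_{C^*}(k,k)$, and we do not address the question raised there
about unbounded derived categories.

\section{Preliminaries on Conilpotent Coalgebras}
\label{prelim-secn}

The material of this section is standard; see~\cite{Swe}
and~\cite[Section~1]{Prev} for background. Coalgebras are coassociative,
with counit $\epsilon$ and comultiplication
$c\mapsto c_{(1)}\ot c_{(2)}$. Unmarked tensor products are over~$k$.
We write $A=C^*$ for the dual algebra, with the product
$(ab)(c)=a(c_{(2)})b(c_{(1)})$.

A left comodule with the coaction $x\mapsto x_{(-1)}\ot x_{(0)}$ is a
left $A$-module by the rule $ax=a(x_{(-1)})x_{(0)}$. The resulting
functor $\Upsilon$ is fully faithful, because the maps $a\ot\id$ separate
the elements of $C\ot M$ for any vector space $M$. Right $C$-comodules
are left comodules over the opposite coalgebra $C^\rop$. They are right
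$A$-modules by the rule $xa=x_{(0)}a(x_{(1)})$.

A \emph{left contramodule} is a vector space $P$ with a linear map
$\pi\colon\Hom_k(C,P)\to P$ such that
\begin{equation} \label{contra-axioms}
 \pi\bigl(c\mapsto\epsilon(c)p\bigr)=p
 \qquad\text{and}\qquad
 \pi(\pi\circ h)=\pi\bigl(c\mapsto h(c_{(2)})(c_{(1)})\bigr)
\end{equation}
for all $p\in P$ and all linear maps $h\colon C\to\Hom_k(C,P)$. The
functor $\Theta$ is defined by $ap=\pi(c\mapsto a(c)p)$. If $N$ is a
right comodule and $V$ a vector space, then $\Hom_k(N,V)$ is a left
contramodule with $\pi(h)(x)=h(x_{(1)})(x_{(0)})$, and $A$ acts on it by
$(af)(x)=f(xa)$. We write $\Hom_C$, $\Ext^i_C$ for left comodules and
$\Hom^C$, $\Ext^{C,i}$ for left contramodules.

Both categories are abelian, with kernels and cokernels computed on the
underlying vector spaces. The \emph{cofree} comodules $C\ot V$ and the
\emph{free} contramodules $\Hom_k(C,V)$ satisfy
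\begin{equation} \label{free-cofree}
 \Hom_C(L,C\ot V)\simeq\Hom_k(L,V),\qquad
 \Hom^C(\Hom_k(C,V),Q)\simeq\Hom_k(V,Q).
\end{equation}
There are enough injective comodules and enough projective
contramodules, namely the direct summands of cofree and of free objects,
respectively.

\begin{lem} \label{adjoint-lem}
The functor $\Theta$ has a left adjoint, and $\Upsilon$ has a right
adjoint.
\end{lem}

\begin{proof}
By~\eqref{free-cofree}, the functor $Q\mapsto\Hom_A(M,Q)$ on $C\Contra$
is corepresentable when $M=A\ot V$ is a free module. Passing to
cokernels, we see that it is corepresentable for every~$M$. Likewise,
the functor $L\mapsto\Hom_A(L,M)$ on $C\Comodl$ is representable when
$M=\Hom_k(A,V)$, and every module is the kernel of a morphism between
two modules of this form.
\end{proof}

From now on $C$ is \emph{conilpotent}. This means that there is an
element $g\in C$ with coproduct $g\ot g$ and $\epsilon(g)=1$ such that,
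for $C_+=C/kg$, each $c\in C$ is killed by the iterated comultiplication
$C\to C_+^{\ot m}$ for all large~$m$.

Any vector space $V$ carries the \emph{trivial} coaction
$v\mapsto g\ot v$ and the \emph{trivial} contraaction $f\mapsto f(g)$.
Both induce the trivial action $av=a(g)v$. For a comodule $M$ and a
contramodule $P$, the structure maps induce the reduced maps
$$
 \bar\nu\colon M\rarrow C_+\ot M
 \qquad\text{and}\qquad
 \bar\pi\colon\Hom_k(C_+,P)\rarrow P.
$$
Put $\soc M=\ker\bar\nu$, and similarly for right comodules. The
decomposition $C=kg\oplus\ker\epsilon$ and the counit axioms give
\begin{equation} \label{hom-with-k}
 \Hom_C(k,M)=\soc M
 \qquad\text{and}\qquad
 \Hom^C(P,k)=(\coker\bar\pi)^*.
\end{equation}
For a left $A$-module $M$ and a trivial module $V$ we have
$\Hom_A(M,V)=\Hom_k(k\ot_AM,V)$. Replacing $M$ by a projective
resolution gives a natural isomorphism
\begin{equation} \label{ext-tor}
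 \Ext^i_A(M,V)\simeq\Hom_k(\Tor^A_i(k,M),V).
\end{equation}

A contramodule $Q$ is \emph{separated} if the subspaces
$\pi(\Hom_k(C/C_m,Q))$ have zero intersection, where
$C_m=\ker(C\to C_+^{\ot m})$ and $m\ge1$. All we need to know about this
notion is that the trivial contramodule $k$ is separated.

\begin{lem}[Nakayama lemma] \label{nakayama-lem}
\textup{(a)} If $M$ is a nonzero comodule, then $\Hom_C(k,M)\ne0$.\par
\textup{(b)} If $P$ is a nonzero contramodule, then $\Hom^C(P,k)\ne0$.
\end{lem}

\begin{proof}
Part~(a): by coassociativity and conilpotency, each $x\in M$ is killed
by the iterate $M\to C_+^{\ot m}\ot M$ of $\bar\nu$ for all large~$m$.
If $\bar\nu$ were injective, all these iterates would be injective too.

Part~(b): suppose that $\Hom^C(P,k)=0$. By~\eqref{hom-with-k}, the map
$\bar\pi$ has a linear section
$s\colon P\to\Hom_k(C_+,P)\subset\Hom_k(C,P)$. Put $s_c(p)=s(p)(c)$,
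so that $s_g=0$, and define an operator $\sigma$ on $\Hom_k(C,P)$ by
$(\sigma f)(c)=s_{c_{(1)}}f(c_{(2)})$. Taking $h=s\circ f$
in~\eqref{contra-axioms}, we get $\pi(f)=\pi(\sigma f)$. For fixed $f$
and $c$, the element
$$
 (\sigma^mf)(c)=s_{c_{(1)}}\dotsm s_{c_{(m)}}f(c_{(m+1)})
$$
vanishes for large $m$, by conilpotency. Hence
$f'=\sum_{m\ge0}\sigma^mf$ is a well-defined linear map $C\to P$. Each
value of $\sigma f'$ involves only finitely many values of $f'$, so
$f=f'-\sigma f'$. Therefore $\pi(f)=0$ for all $f$. Since $\pi$ is
surjective, $P=0$.
\end{proof}

\begin{lem} \label{minimal-lem}
The trivial left comodule $k$ has a coresolution $k\to I^\bu$ with
$I^i\simeq C\ot\Ext^i_C(k,k)$. The trivial right comodule $k$ has a
coresolution $k\to J^\bu$ with $J^i\simeq\Ext^i_{C^\rop}(k,k)\ot C$.
\end{lem}

\begin{proof}
For any left comodule $M$, a linear retraction $M\to\soc M$ corresponds
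under~\eqref{free-cofree} to a morphism $M\to C\ot\soc M$ which is
bijective on the socles. Its kernel has zero socle, so it vanishes by
Lemma~\ref{nakayama-lem}(a). Apply this construction to $k$, then to the
cokernel, and so on. In the resulting cofree coresolution $I^\bu$, the
socle of each term lies in the image of the preceding map. Thus
$\Hom_C(k,I^\bu)$ has zero differential, and $\soc I^i=\Ext^i_C(k,k)$.
The second assertion is the first one for~$C^\rop$.
\end{proof}

We keep the notation $I^\bu$ and $J^\bu$ for the rest of the paper.

\section{Testing Ext Isomorphisms on One Object}
\label{test-secn}

In this section $\sA$ and $\sB$ are abelian categories with enough
projective objects, $\Phi\colon\sB\to\sA$ is an exact functor with a
left adjoint $\Delta$, and $S\in\sB$ is an object such that
$$
 \Hom_\sB(X,S)\ne0\qquad\text{for every nonzero }X\in\sB.
$$
The functor $\Phi$ is not assumed to be full. Since $\Phi$ is exact,
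$\Delta$ preserves projective objects. The comparison maps are denoted by
$$
 \phi^i_{X,Y}\colon\Ext^i_\sB(X,Y)\rarrow\Ext^i_\sA(\Phi X,\Phi Y).
$$

By Lemmas~\ref{adjoint-lem} and~\ref{nakayama-lem}, these assumptions
hold for $\Phi=\Theta$ and $S=k$. They also hold, again with $S=k$, for
the functor $\Phi=\Upsilon^\rop$ between the opposite categories.

\begin{prop} \label{test-prop}
Let $m\ge0$. Suppose that $\phi^i_{P,S}$ is bijective for $0\le i\le m$
and all projective objects $P\in\sB$. Then $\phi^i_{X,Y}$ is bijective
for $0\le i\le m$ and all $X$, $Y\in\sB$.
\end{prop}

The proof uses a form of the Nakayama lemma for complexes.

\begin{lem} \label{complex-lem}
Let $K_\bu$ be a complex of projective objects in $\sB$ with $K_i=0$ for
$i\ll0$. If $\Hom_\sB(K_\bu,S)$ is exact in the degrees $\le m$, then so
are $K_\bu$ and $\Hom_\sB(K_\bu,Y)$ for every $Y\in\sB$.
\end{lem}

\begin{proof}
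Let $j\le m$, and assume by induction that $K_\bu$ is exact in the
degrees $<j$. Splitting off projective objects from the lowest degree
upwards, we write $K_\bu$ as the direct sum of a contractible complex and
a complex concentrated in the degrees $\ge j$. Hence
$$
 H^j\Hom_\sB(K_\bu,Y)\simeq\Hom_\sB(H_j(K_\bu),Y)
 \qquad\text{for all }Y\in\sB.
$$
Taking $Y=S$ gives $H_j(K_\bu)=0$. So the left-hand side vanishes for
every~$Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{test-prop}]
By dimension shifting (Lemma~\ref{shift-lem}), we may assume that $X=P$
is projective. Choose a projective resolution $F_\bu\to\Phi P$ in~$\sA$.
The adjunction yields a complex of projective objects in~$\sB$,
$$
 K_\bu=(\dotsb\rarrow\Delta F_1\rarrow\Delta F_0\rarrow P\rarrow0),
$$
with $P$ in degree~$-1$. For any $Y\in\sB$, the complex
$\Hom_\sB(K_\bu,Y)$ is
$$
 0\rarrow\Hom_\sB(P,Y)\rarrow\Hom_\sA(F_0,\Phi Y)
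 \rarrow\Hom_\sA(F_1,\Phi Y)\rarrow\dotsb
$$
Its cohomology is $\ker\phi^0_{P,Y}$ in degree $-1$, it is
$\coker\phi^0_{P,Y}$ in degree $0$, and it is
$\Ext^i_\sA(\Phi P,\Phi Y)$ in degree $i\ge1$. So this complex is exact
in the degrees $\le m$ if and only if $\phi^i_{P,Y}$ is bijective for
$0\le i\le m$. This holds for $Y=S$ by assumption, hence for all $Y$ by
Lemma~\ref{complex-lem}.
\end{proof}

\section{Finite-Dimensionality Implies the Ext Isomorphisms}
\label{sufficiency-secn}

Here we prove the sufficiency half of Theorem~\ref{main-thm}.

\begin{thm} \label{sufficiency-thm}
Let $C$ be a conilpotent coalgebra and $n\ge1$.\par
\textup{(a)} If\/ $\dim_k\Ext^i_{C^\rop}(k,k)<\infty$ for $1\le i\le n$,
then condition~\textup{(i)} of Theorem~\ref{main-thm} holds.\par
\textup{(b)} If\/ $\dim_k\Ext^i_C(k,k)<\infty$ for $1\le i\le n$, then
condition~\textup{(vi)} of Theorem~\ref{main-thm} holds.
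\end{thm}

\begin{proof}
Part~(a): apply Proposition~\ref{test-prop} to $\Upsilon^\rop$, with
$m=n$. Since $\Upsilon$ is fully faithful, it suffices to show that
$\Ext^i_A(k,C\ot U)=0$ for $1\le i\le n$ and every vector space~$U$.

The comodules $J^0,\dotsc,J^n$ are finite direct sums of copies of~$C$.
Hence $(J^\bu)^*$ is a resolution of the left $A$-module $k$ which is
free in the degrees $\le n$. It computes $\Ext^i_A(k,{-})$ for $i\le n$,
because replacing $(J^{n+1})^*$ by a free module mapping onto it does
not change the $n$-cocycles.

For a right comodule $N$, consider the natural map
$$
 \eta_N\colon N\ot U\rarrow\Hom_A(N^*,C\ot U),\qquad
 \eta_N(x\ot u)(f)=f(x_{(0)})\,x_{(1)}\ot u.
$$
It is injective, since applying $\epsilon\ot\id$ to $\eta_N(z)(f)$ gives
$(f\ot\id)(z)$. For $N=C$ it is inverse to evaluation at $1\in A$. Thus
$J^\bu\ot U$ is a subcomplex of $\Hom_A((J^\bu)^*,C\ot U)$, and the two
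complexes have the same terms in the degrees $\le n$. They therefore
have the same cocycles and coboundaries in these degrees, and
$$
 \Ext^i_A(k,C\ot U)\simeq H^i(J^\bu\ot U)=0
 \qquad\text{for }1\le i\le n.
$$

Part~(b): apply Proposition~\ref{test-prop} to $\Theta$, with $m=n-1$.
Let $P=\Hom_k(C,U)$ be a free contramodule. In view of~\eqref{ext-tor},
it suffices to show that $\Tor^A_i(k,P)=0$ for $1\le i\le n-1$, and that
every $A$-linear map $P\to k$ is a contramodule morphism.

For a left comodule $N$, consider the natural map
$$
 \zeta_N\colon N^*\ot_AP\rarrow\Hom_k(N,U),\qquad
 \zeta_N(f\ot p)(x)=f(x_{(0)})\,p(x_{(-1)}).
$$
For $N=C$ it is the standard isomorphism $A\ot_AP\simeq P$. The
comodules $I^0,\dotsc,I^n$ are finite direct sums of copies of~$C$. So
the resolution $(I^\bu)^*$ of the right $A$-module $k$ is free in the
degrees $\le n$, and in these degrees $\zeta$ identifies
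$(I^\bu)^*\ot_AP$ with the resolution $\Hom_k(I^\bu,U)$ of~$U$. It
follows that $\Tor^A_i(k,P)=0$ for $1\le i\le n-1$. As $n\ge1$, it also
follows that the map
$$
 \zeta_k\colon k\ot_AP\rarrow U,\qquad 1\ot p\longmapsto p(g),
$$
is bijective. Hence every $A$-linear map $P\to k$ has the form
$p\mapsto\lambda(p(g))$ with $\lambda\in U^*$. Such a map is a
contramodule morphism, since $\pi(h)(g)=h(g)(g)$ for all
$h\in\Hom_k(C,P)$.
\end{proof}

\section{The Ext Isomorphisms Imply Finite-Dimensionality}
\label{necessity-secn}

The converse can be proved one degree at a time, using trivial objects
only.

\begin{thm} \label{necessity-thm}
Let $C$ be a conilpotent coalgebra, and fix $i\ge1$.\par
\textup{(a)} If the map $\Ext^i_C(k,V)\to\Ext^i_A(k,V)$ is bijective for
all trivial comodules $V$, then $\dim_k\Ext^i_C(k,k)<\infty$.\par
\textup{(b)} If the map $\Ext^{C,i}(V,k)\to\Ext^i_A(V,k)$ is injective
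for all trivial contramodules $V$, then
$\dim_k\Ext^i_{C^\rop}(k,k)<\infty$.
\end{thm}

We first record how the sources of these maps depend on~$V$.

\begin{lem} \label{trivial-lem}
There are isomorphisms, natural in the vector space~$V$,\par
\textup{(a)} $\Ext^i_C(k,V)\simeq\Ext^i_C(k,k)\ot V$;\par
\textup{(b)} $\Ext^{C,i}(V,k)\simeq\Hom_k(\Ext^i_{C^\rop}(k,k),V)^*$.
\end{lem}

\begin{proof}
Part~(a): the complex $I^\bu\ot V$ is a cofree coresolution of $V$, and
its socle is $(\soc I^\bu)\ot V$.

Part~(b): the complex $\Hom_k(J^\bu,V)$ is a resolution of $V$ by free
contramodules, since $\Hom_k(W\ot C,V)\simeq\Hom_k(C,\Hom_k(W,V))$. For a
right comodule $N$, the reduced contraaction of $\Hom_k(N,V)$ is obtained
by applying $\Hom_k({-},V)$ to the reduced coaction $N\to N\ot C_+$. So
its cokernel is $\Hom_k(\soc N,V)$. By~\eqref{hom-with-k},
$$
 \Hom^C(\Hom_k(J^\bu,V),k)\simeq\Hom_k(\soc J^\bu,V)^*,
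$$
and we pass to the cohomology.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{necessity-thm}]
Part~(a): put $E=\Ext^i_C(k,k)$ and $T=\Tor^A_i(k,k)$. By
Lemma~\ref{trivial-lem}(a) and~\eqref{ext-tor}, the assumption provides a
linear isomorphism
$$
 E\ot V\simeq\Hom_k(T,V)
$$
natural in~$V$. Every element of $E\ot V$ comes from $E\ot V'$ for some
finite-dimensional subspace $V'\subset V$. Hence every linear map
$T\to V$ has finite rank. For the identity map of $T$, this says that
$\dim_kT<\infty$. Taking $V=k$, we find that $E\simeq T^*$ is
finite-dimensional.

Part~(b): put $E=\Ext^i_{C^\rop}(k,k)$. Let
$\lambda\in\Hom_k(E,V)^*\simeq\Ext^{C,i}(V,k)$ be a linear function
vanishing on all maps of finite rank. By naturality, the class $\lambda$
restricts to zero on every line in $V$, and so does its image in
$\Ext^i_A(V,k)$. As an $A$-module, $V$ is a direct sum of lines, and
$\Ext^i_A({-},k)$ takes direct sums to products. So the image of
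$\lambda$ is zero, and $\lambda=0$ by assumption. Hence every linear map
$E\to V$ has finite rank. For the identity map of $E$, this says that
$\dim_kE<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Let (iv$'$) denote condition~(iv) for the coalgebra $C^\rop$. Note that
(ii) is condition~(i) for~$C^\rop$.

(iv$'$)\,$\Longrightarrow$\,(i)\,$\Longrightarrow$\,(iv) holds by
Theorems~\ref{sufficiency-thm}(a) and~\ref{necessity-thm}(a).

(iv)\,$\Longrightarrow$\,(ii)\,$\Longrightarrow$\,(iv$'$) is the same
statement for~$C^\rop$.

(iv)\,$\Longrightarrow$\,(vi) holds by Theorem~\ref{sufficiency-thm}(b),
and (iii) is a special case of~(vi).

(iii)\,$\Longrightarrow$\,(iv$'$): the contramodule $k$ is separated, so
Lemma~\ref{shift-lem} applies with $Y=k$ and $m=n-1$. It shows that
$\Ext^{C,i}(P,k)\to\Ext^i_A(P,k)$ is injective for all contramodules $P$
and all $i\le n$. Now use Theorem~\ref{necessity-thm}(b).

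(iv$'$)\,$\Longleftrightarrow$\,(v): Lemma~\ref{trivial-lem}(b) with
$V=k$ gives $\Ext^{C,i}(k,k)\simeq\Ext^i_{C^\rop}(k,k)^{**}$.
\end{proof}

\section{Bounded and Half-Bounded Derived Categories}

To deduce Theorem~\ref{derived-thm} we need a formal statement, known in
greater generality~\cite[Proposition~6.5]{Pper}. In our setting it is
another application of Lemma~\ref{complex-lem}.

\begin{prop} \label{derived-prop}
Under the assumptions of Section~\ref{test-secn}, each of the functors
$\Phi^\bb\colon\sD^\bb(\sB)\to\sD^\bb(\sA)$ and
$\Phi^-\colon\sD^-(\sB)\to\sD^-(\sA)$ is fully faithful if and only if
all the maps $\phi^i_{X,Y}$ are bijective.
\end{prop}

\begin{proof}
The condition is necessary, because $\Ext^i(X,Y)$ is the group of
morphisms $X\to Y[i]$ in either derived category. Assume that it holds.
Then $\Phi^\bb$ is fully faithful, by the five lemma and induction on the
lengths of the complexes.

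Let $X^\bu$ be a bounded above complex of projective objects in~$\sB$.
Choose a quasi-isomorphism $F^\bu\to\Phi X^\bu$ from a bounded above
complex of projective objects in $\sA$, and let
$e\colon\Delta F^\bu\to X^\bu$ be the adjoint morphism. For any bounded
above complex $Y^\bu$ in $\sB$, the adjunction identifies the action of
$\Phi^-$ on morphisms $X^\bu\to Y^\bu$ with the map
\begin{equation} \label{compose-with-e}
 \Hom_{\Hot(\sB)}(X^\bu,Y^\bu)\rarrow
 \Hom_{\Hot(\sB)}(\Delta F^\bu,Y^\bu),\qquad f\longmapsto f\circ e,
\end{equation}
where $\Hot(\sB)$ is the homotopy category.

The groups of derived category morphisms $X^\bu\to S[i]$ and
$\Phi X^\bu\to\Phi S[i]$ do not change when $X^\bu$ is replaced by its
canonical truncation $\tau_{\ge-i}X^\bu$, which is bounded. So
\eqref{compose-with-e} is bijective for $Y^\bu=S[i]$ and every
integer~$i$. In other words, $\Hom_\sB({-},S)$ takes the cone of $e$ to
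an exact complex. By Lemma~\ref{complex-lem} the cone is exact. Being a
bounded above complex of projective objects, it is contractible. Thus
$e$ is a homotopy equivalence, and \eqref{compose-with-e} is bijective
for all~$Y^\bu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{derived-thm}]
Apply Proposition~\ref{derived-prop} to $\Theta$, and to the functors
$\Upsilon^\rop$ for the coalgebras $C$ and $C^\rop$. Passing to the
opposite categories exchanges $\sD^-$ and $\sD^+$. The assertion becomes
the equivalence of conditions (i), (ii), (iv), (v), and (vi) of
Theorem~\ref{main-thm}, taken for all $n\ge1$.
\end{proof}

\appendix
\section{Dimension Shifting}

The following standard lemma was used in Sections~\ref{test-secn}
and~\ref{necessity-secn}; compare the appendix to~\cite{Pff}.

\begin{lem} \label{shift-lem}
Let $\Phi\colon\sB\to\sA$ be an exact functor between abelian
categories, where $\sB$ has enough projective objects. Fix $Y\in\sB$ and
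$m\ge0$, and suppose that $\phi^i_{P,Y}$ is bijective for $0\le i\le m$
and all projective $P\in\sB$. Then, for every $X\in\sB$, the map
$\phi^i_{X,Y}$ is bijective for $0\le i\le m$ and injective for $i=m+1$.
\end{lem}

\begin{proof}
Write $E^i=\Ext^i_\sB({-},Y)$, with the convention that Ext vanishes in
degree~$-1$. Let $0\le i\le m+1$, and assume by induction that
$\phi^{i-1}_{X,Y}$ is bijective for all~$X$. A short exact sequence
$0\to X'\to P\to X\to0$ with $P$ projective gives an exact sequence
$$
 E^{i-1}(P)\rarrow E^{i-1}(X')\rarrow E^i(X)\rarrow E^i(P)
 \rarrow E^i(X'),
$$
which maps to its counterpart in~$\sA$. The map $\phi^i_{P,Y}$ is
injective (for $i=m+1$ its source is zero). By the four lemma,
$\phi^i_{X,Y}$ is injective. As $X$ was arbitrary, $\phi^i_{X',Y}$ is
injective too. If $i\le m$, then $\phi^i_{P,Y}$ is bijective, and the
five lemma shows that $\phi^i_{X,Y}$ is bijective.
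\end{proof}

\end{document}
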